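\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\HH}{\mathcal{H}}
\DeclareMathOperator{\rank}{rank}

\title{Link homology of positive braids and torus knots\\ by erasing crossings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of Sto\v si\'c's theorems on the homology of positive braid closures: the first homology group vanishes, the homology of torus links stabilizes, and the torus links $T_{p,q}$ with $p,q\ge 3$ are homologically thick. Vanishing and stability are proved simultaneously for integral Khovanov homology and for all $sl(n)$ homologies, with the original range of stability. The tools are the long exact sequence, invariance, and one relation on two strands. The stability proof does not slide wide edges past strands, and the thickness proof needs no computer.

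\medskip\noindent
\textbf{Key-words:} Khovanov homology, Khovanov--Rozansky homology, positive braid, torus knot, stable homology
\end{abstract}

\section{Introduction}

Khovanov homology $\HH$ \cite{Kh1} and the $sl(n)$ homologies $\HH_n$ of Khovanov and Rozansky \cite{KR} are defined by cubes of resolutions. These cubes are large, but for a positive braid most of the crossings have no effect on the homology in low degrees. In this paper we give a short reason for this.

\subsection{Brief review of earlier work}

Khovanov \cite{Kh2} asked whether $\HH^1$ vanishes for positive braid knots, and predicted that non-alternating torus knots are thick. Stabilization for torus knots was conjectured by Dunfield, Gukov and Rasmussen \cite{DGR}. Sto\v si\'c settled these questions in Chapters 5 and 6 of his thesis \cite{St}. (Its chapters on graph homology are independent of these, and are not treated here.)

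He proves the vanishing of $\HH^1$ by writing out the first three chain groups and their differentials, and comparing the components of a cocycle at parallel crossings. For $sl(n)$ he repeats the argument with presentations of the vector spaces of four planar graphs. The same cocycle argument is used in the recent extensions to positive links \cite{KMMS} and to HOMFLYPT homology \cite{BM}.

For stability he resolves a crossing and pulls the resulting turnback through the braid. In the $sl(n)$ theory the turnback becomes a wide edge. Moving it past a strand requires a calculation with complexes on three strands, involving edges of thickness three. Stability was later lifted to the complexes of open braids \cite{Ro,Ca,Ho} and extended to other infinite braids \cite{IW,AW}. The last two papers again move turnbacks or wide edges through the braid, an operation now called fork sliding.

\subsection{Results}

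We prove the following statements of \cite{St}. As there, ``knot'' includes links.

\medskip\noindent
\textbf{Theorem \ref{main}:} \textit{For a positive braid knot $K$, the groups $\HH^1(K)$ and $\HH^1_n(K)$, $n\ge1$, vanish.}

\medskip\noindent
\textbf{Theorem \ref{stab} and Corollary \ref{limit}:} \textit{For $2\le p\le q$, the standard $p$-strand diagrams of $T_{p,q}$ and $T_{p,q-1}$ have the same unnormalized Khovanov and $sl(n)$ homology in degrees less than $p+q-3$. In particular, stable homology exists in all these theories.}

\medskip\noindent
\textbf{Theorem \ref{four} and Corollary \ref{thick}:} \textit{For $3\le p\le q$, the group $\HH^{4,(p-1)(q-1)+5}(T_{p,q})$ has positive rank, and $T_{p,q}$ is homologically thick.}

\medskip
The simplification comes from asking only for injections. If the 1-resolution of a crossing has no homology in degree $k-1$, then erasing the crossing is injective in degree $k$. To show that a diagram with a wide edge has no homology in degree $k$, we erase crossings until the braid relations bring one of the remaining crossings next to the wide edge. The edge absorbs that crossing, which lowers the degree to $k-1$. The wide edge itself never moves. This induction (Lemma \ref{van}) replaces fork sliding, and its first step replaces the calculation with cocycles.

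The outer strategy remains that of \cite{St}: reduce a positive braid to an unlink, remove one row of a torus braid by exact sequences, and reduce thickness to $T_{3,3}$ and $T_{3,4}$. The path in Section \ref{secstab} follows the route of Sto\v si\'c's turnback. The absorption relation is standard and is also used in \cite{St}. Working with $sl(n)$ homology only through such formal properties is in the spirit of Rasmussen \cite{Ra1}. For stability the saving is mainly in the $sl(n)$ case, since in Khovanov homology a fork slide is just a Reidemeister move.

\subsection{Organization of the paper}

Section \ref{not} lists the three properties that we use. Section \ref{pos} treats positive braid knots, and Section \ref{tor} treats torus knots. For completeness, the Appendix verifies the absorption relation for $sl(n)$.

\section{Notation and definitions}\label{not}

\subsection{Words and their homology}

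Fix the number of strands $p$. A \emph{word} is a finite sequence of letters $\sigma_i$ and $E_i$, with $1\le i<p$. It is \emph{positive} if it consists of letters $\sigma_i$ only. Here $\sigma_i$ is the positive crossing of the strands $i$ and $i+1$. Its 0-resolution is obtained by \emph{erasing} the letter. Its 1-resolution is $E_i$, which is a cup and a cap in Khovanov's theory and a wide edge in the $sl(n)$ theory.

We write $H^{k,j}(w)$ for the unnormalized homology of the closure of $w$, and $H^k(w)$ for the sum over the quantum degrees $j$. Thus a state with $k$ 1-resolved crossings lies in homological degree $k$ and carries the quantum shift $\epsilon k$. We use the conventions of \cite{St}: Khovanov homology is taken over $\Z$ and has $\epsilon=1$, while $sl(n)$ homology is taken over $\Q$ and has $\epsilon=-1$. Until Section \ref{secthick}, the letter $H$ stands for any of these theories. If $K$ is the closure of a positive word $w$ of length $l$, its link invariants are
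\begin{equation}\label{norm}
\HH^{k,j}(K)=H^{k,j-l}(w),\qquad \HH_n^{k,j}(K)=H^{k,j+(n-1)l}(w),
\end{equation}
respectively. For an unlink they are concentrated in degree $k=0$.

\subsection{Basic properties}

Let $u$ and $v$ be arbitrary words.

\begin{itemize}
\item[(P1)] \emph{Exact sequence.} We have $H^k(u)=0$ for $k<0$, and there is a long exact sequence
\[
\cdots\to H^{k-1,j-\epsilon}(uE_iv)\to H^{k,j}(u\sigma_iv)\to H^{k,j}(uv)\to H^{k,j-\epsilon}(uE_iv)\to\cdots.
\]
\item[(P2)] \emph{Invariance.} We have $H(uv)\cong H(vu)$. If the positive words $b$ and $b'$ represent the same braid, then $H(ubv)\cong H(ub'v)$. Both isomorphisms preserve the bigrading.
\item[(P3)] \emph{Absorption.} $H^{k,j}(uE_i\sigma_iv)\cong H^{k-1,j-2\epsilon}(uE_iv)$.
\end{itemize}

Property (P1) holds because the cube is a mapping cone in the direction of each crossing. In (P2), the words $uv$ and $vu$ have the same closure, and the second statement is the local invariance under Reidemeister moves \cite{Kh1}, \cite[\S8]{KR}. In Khovanov homology, (P3) is the removal of a negative kink. In $sl(n)$ homology it comes from the proof of the move IIa in \cite[\S8]{KR} and is known as fork twisting \cite[\S2.2]{AW}; see the Appendix.

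\section{Positive braid knots: the main result}\label{pos}

\begin{theorem}\label{main}
Let $K$ be the closure of a positive braid. Then $\HH^1(K)=0$, and $\HH^1_n(K)=0$ for all $n\ge1$.
\end{theorem}

\begin{proof}
Suppose that a positive word $w$ has a repeated letter, so that $w=u\sigma_iv$ with $\sigma_i$ occurring in $v$. Since $H^{-1}$ always vanishes, (P1) shows that erasing a crossing is always injective on $H^0$. Erase all the crossings of $uE_iv$ except one $\sigma_i$ in $v$. By (P3),
\[
H^0(uE_iv)\hookrightarrow H^0(E_i\sigma_i)\cong H^{-1}(E_i)=0.
\]
Now (P1) gives
\begin{equation}\label{low}
H^0(u\sigma_iv)\cong H^0(uv),\qquad H^1(u\sigma_iv)\hookrightarrow H^1(uv).
\end{equation}
By iteration, $H^1(w)$ embeds in $H^1(w')$ for a positive word $w'$ with no repeated letter. The closure of $w'$ is an unlink, so $H^1(w')=0$.
\end{proof}

\section{Stability and thickness for torus knots}\label{tor}

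Put $\delta=\sigma_1\sigma_2\cdots\sigma_{p-1}$. The closure of $\delta^q$ is the standard diagram $D_{p,q}$ of the torus knot $T_{p,q}$. Recall that $T_{p,q}$ and $T_{q,p}$ are isotopic.

\subsection{A vanishing lemma}

For a positive word $b$, we draw an arrow
\[
i\xrightarrow{\ b\ }i'\qquad\text{if $b$ contains the letter $\sigma_i$ and $\sigma_ib=b\sigma_{i'}$ in the braid group.}
\]

\begin{lemma}\label{van}
Let $i_0\xrightarrow{b_1}i_1\xrightarrow{b_2}\cdots\xrightarrow{b_m}i_m$ be a path of arrows. Then
\[
H^k(uE_{i_0}b_1\cdots b_mv)=0
\]
for all $k<m$ and all words $u$, $v$.
\end{lemma}

\begin{proof}
We use induction on $m$, the case $m=0$ being part of (P1). Let $m\ge1$ and $k<m$, and put $X=uE_{i_0}b_1\cdots b_{m-1}$. By induction, $H^{k-1}(Xv')=0$ for \emph{every} word $v'$. Hence, by (P1), erasing a crossing to the right of $X$ is always injective on $H^k$. Erase all of $b_m$ except one letter $\sigma_{i_{m-1}}$, and then apply (P2) and (P3):
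\[
H^k(Xb_mv)\hookrightarrow H^k(X\sigma_{i_{m-1}}v)\cong H^k(uE_{i_0}\sigma_{i_0}b_1\cdots b_{m-1}v)\cong H^{k-1}(Xv)=0.\qedhere
\]
\end{proof}

\subsection{Stability of Khovanov and $sl(n)$ homology}\label{secstab}

\begin{theorem}\label{stab}
Let $2\le p\le q$ and $k<p+q-3$. In Khovanov homology and in each $sl(n)$ homology,
\[
H^{k,j}(D_{p,q})\cong H^{k,j}(D_{p,q-1})\qquad\text{for all } j.
\]
\end{theorem}

\begin{proof}
Erase the letters of the first factor of $\delta^q$ from right to left. The corresponding 1-resolutions are $\sigma_1\cdots\sigma_{i-1}E_i\delta^{q-1}$. By (P1) and (P2), it suffices to show that
\begin{equation}\label{third}
H^k(E_i\,\delta^{q-1}\sigma_1\cdots\sigma_{i-1})=0\qquad\text{for } k<p+q-3,\quad 1\le i<p.
\end{equation}
We do this by finding a path of length at least $p+q-3$ to which Lemma \ref{van} applies.

For $r\ge2$, the braid identity $\sigma_r\delta=\delta\sigma_{r-1}$ gives a \emph{step down} $r\xrightarrow{\delta}r-1$. The braid relations also give the \emph{climb}
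\[
1\xrightarrow{\sigma_1}1\xrightarrow{\sigma_2\sigma_1}2\xrightarrow{\sigma_3\sigma_2}\cdots\xrightarrow{\sigma_{p-1}\sigma_{p-2}}p-1\xrightarrow{\sigma_{p-1}}p-1.
\]
It has $p$ arrows, and after commuting distant letters the product of its labels is $\delta^2$.

Start at $i$, step down to $1$, climb, step down again, and so on, until the $q-1$ factors $\delta$ are used up. If we are at $1$ with a single factor left, we take the arrow labelled by its first letter $\sigma_1$ and stop. We obtain one arrow per factor, and $p-2$ further arrows for each complete climb. The first climb is complete after $i+1$ factors. So if $i+1\le q-1$, the path has at least $(q-1)+(p-2)$ arrows, as required.

The only other case is $q=p$ and $i=p-1$. Then the word following $E_i$ in (\ref{third}) is $\delta^{p-2}\delta^2$ without its last letter $\sigma_{p-1}$. It gives $p-2$ steps down and the first $p-1$ arrows of the climb, that is, $2p-3=p+q-3$ arrows.
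\end{proof}

\begin{corollary}\label{limit}
Fix $p\ge2$. In each theory, the Poincar\'e polynomial of $H(D_{p,q})$ converges coefficientwise as $q\to\infty$. For $q\ge p$ it agrees with its limit in all homological degrees $k\le p+q-3$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{stab} to $q+1,q+2,\dots$ in place of $q$.
\end{proof}

By (\ref{norm}), these limits are the stable Khovanov and $sl(n)$ polynomials of \cite{St}. The other stability formulas of \cite[\S6.4]{St} are special cases. Corollary \ref{limit} shows that $H^k(D_{p,q})$ is independent of $q>p$ for $k<2p-1$. Theorem \ref{stab} with $q=p$, together with $T_{p,p-1}=T_{p-1,p}$ and (\ref{norm}), gives $H^{k,j}(D_{p,p})\cong H^{k,j+1}(D_{p-1,p})$ for $k<2p-3$ in Khovanov homology.

\subsection{Thickness}\label{secthick}

From now on $H$ is Khovanov homology. A knot is \emph{homologically thick} if $j-2k$ takes at least three values on the pairs $(k,j)$ with $\rank\HH^{k,j}>0$.

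\begin{theorem}\label{four}
For $3\le p\le q$, the number $h(p,q)=\rank\HH^{4,(p-1)(q-1)+5}(T_{p,q})$ is positive.
\end{theorem}

\begin{corollary}\label{thick}
For $3\le p\le q$, the torus knot $T_{p,q}$ is homologically thick.
\end{corollary}

\begin{proof}[Proof of Corollary \ref{thick}]
Put $s=(p-1)(q-1)$. By (\ref{low}) we have $H^0(\delta^q)\cong H^0(\delta)$ as graded groups, and the closure of $\delta$ is the unknot. So (\ref{norm}) gives $\HH^{0,s\pm1}(T_{p,q})\cong\Z$. Together with Theorem \ref{four}, this shows that $j-2k$ takes the values $s+1$, $s-1$ and $s-3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{four}]
The number $h(p,q)=\rank H^{4,6-p}(\delta^q)$ is symmetric in $p$ and $q$. By Theorem \ref{stab}, lowering the larger argument by one does not change it as long as $p+q\ge8$. It is therefore enough to prove that $h(3,4)\ge h(3,3)\ge1$.

Let $p=3$ and $\{i,i'\}=\{1,2\}$, so that $\delta^3=(\sigma_i\sigma_{i'}\sigma_i)(\sigma_{i'}\sigma_i\sigma_{i'})$. Property (P3) and one second Reidemeister move turn $E_i\sigma_i\sigma_{i'}\sigma_i$ into $E_iE_{i'}$. They shift the bidegree by $(1,2)$ and $(1,1)$, respectively. Doing this twice, and using the planar isotopy $E_iE_{i'}E_i=E_i$, we get
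\begin{equation}\label{full}
H^{k,j}(E_i\delta^3v)\cong H^{k-4,j-6}(E_iv).
\end{equation}
If $v$ is positive, the all-zero resolution of $E_iv$ consists of two circles, so its quantum degrees are at least $-2$. Hence $H^{4,2}(E_i\delta^3v)\cong H^{0,-4}(E_iv)=0$. This applies to the two words in (\ref{third}) with $q=4$. By (P1), $H^{4,3}(\delta^4)$ maps onto $H^{4,3}(\delta^3)$, and so $h(3,4)\ge h(3,3)$.

Finally, $\delta^3=\sigma_1w$ in the braid group, where $w=\sigma_2^2\sigma_1\sigma_2^2$ closes to $T_{2,4}$. Consider the exact sequence
\[
H^{3,3}(w)\to H^{3,2}(E_1w)\to H^{4,3}(\delta^3).
\]
By (P3) and (\ref{full}), the middle group is $H^{4,4}(E_1\delta^3)\cong H^{0,-2}(E_1)\cong\Z$. The first group is $\HH^{3,8}(T_{2,4})$. It has rank zero, because $\HH^3(T_{2,4})\otimes\Q$ is concentrated in quantum degree $10$ by the calculation for two strands in \cite[\S6.2]{Kh1}. Thus $h(3,3)\ge1$.
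\end{proof}

\appendix
\section{Absorption in $sl(n)$ homology}

We use the standard exclusion of a variable, see \cite[\S3]{Ra2}. Suppose that a Koszul matrix factorization over $R[y]$ has its potential in $R$ and has a row $(a,f)$, where $\pm f$ is monic of positive degree in $y$. Then the projection onto the factorization obtained by deleting this row and reducing modulo $f$ is a homotopy equivalence over $R$.

Label the upper, middle and lower pairs of arcs of $E_i\sigma_i$ by $x=(x_1,x_2)$, $y=(y_1,y_2)$ and $z=(z_1,z_2)$. Let $M(x,y)$ be the factorization of the wide edge $E_i$. Its entries are symmetric in $y_1,y_2$. Each resolution of $\sigma_i$ contributes two rows, whose second entries are
\[
(y_1-z_1,\ y_2-z_2)\qquad\text{and}\qquad(y_1+y_2-z_1-z_2,\ y_1y_2-z_1z_2),
\]
respectively. Use these rows to exclude $y_2$ and then $y_1$. The corresponding quotients of $\Q[y,z]$ are
\[
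A_0=\Q[z],\qquad A_1=\Q[z][y_1]/\big((y_1-z_1)(y_1-z_2)\big)=\Q[z]\oplus(y_1-z_2)\Q[z].
\]
In both rings a symmetric polynomial in $y$ equals the same polynomial in $z$. So the two resolutions become $M(x,z)\otimes_{\Q[z]}A_0$ and $M(x,z)\otimes_{\Q[z]}A_1\{-2\}$. One unit of this shift comes from the new wide edge and one from the cube.

The matrix of the edge map $\chi_0$ on the even part has first row $(y_1-z_2,\,0)$; see \cite[\S6]{KR} or \cite[\S2.6.2]{St}. Therefore $\chi_0$ becomes multiplication by $y_1-z_2$ from $A_0$ to $A_1$. This is the inclusion of a direct summand, with complement $M(x,z)\{-2\}$. Hence the complex of $E_i\sigma_i$ is homotopy equivalent to $M(x,z)\{-2\}$ placed in homological degree one. Tensoring with the rest of the diagram gives (P3).

\end{document}
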